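\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\bc}{\mathbf c}
\newcommand{\ba}{\boldsymbol\alpha}

\title[Rado and Roth theorems for higher powers]{Rado and Roth theorems
for $k$th powers in linearly many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B30, 05D10, 11D72, 11P55}
\keywords{Diagonal equations, partition regularity, density regularity,
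Weyl sums, restriction estimates}

\begin{document}
\begin{abstract}
Let $k\ge3$, let $c_1,\ldots,c_s$ be nonzero integers, and suppose that
$s\ge Ck$, where $C$ is a suitable absolute constant. We prove that
\[
 c_1x_1^k+\cdots+c_sx_s^k=0
\]
is partition regular if and only if some nonempty subfamily of the
coefficients sums to zero. In that case every colouring of
$\{1,\ldots,N\}$ with a fixed number of colours has $\gg N^{s-k}$
monochromatic solutions. We also prove that the equation is density regular
if and only if $c_1+\cdots+c_s=0$. The partition criterion was obtained
in~\cite{clp} with $(1+o(1))k\log k$ variables, and the other two
conclusions in~\cite{chapman,chapman-chow} with $(1+o(1))k^2$ variables.
Our results hold for systems of $R$ equations in general position once
$s\ge CRk$. The analytic input is the mean value estimate of Chow and
Dietmann~\cite{chow-dietmann}, which concerns one special set of integers.
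We pass from this set to arbitrary colourings by an iteration over its
dilates, and to arbitrary dense sets by a martingale argument on the
smooth parts of integers.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
Put $\T=\R/\Z$, $e(z)=e^{2\pi iz}$ and $[N]=[1,N]\cap\Z$. We fix integers
$k\ge3$ and $s>R\ge1$, and vectors $\bc_1,\ldots,\bc_s\in\Z^R$, any $R$ of
which are linearly independent. We study the system
\begin{equation}\label{eq:system}
 \bc_1x_1^k+\cdots+\bc_sx_s^k=\mathbf0.
\end{equation}
For $R=1$, this is an arbitrary diagonal equation with nonzero integer
coefficients. A solution is \emph{proper} if its entries are distinct
positive integers. The system is \emph{partition regular} if every finite
colouring of $\N$ admits a proper monochromatic solution. It is
\emph{density regular} if every subset of $\N$ of positive upper density
contains a proper solution.

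The linear theory of Rado~\cite{rado} and Roth~\cite{roth} suggests the
conditions
\begin{gather}
 \sum_{i\in I}\bc_i=\mathbf0\quad\text{for some nonempty }I\subseteq[s],
 \label{eq:rado}\\
 \bc_1+\cdots+\bc_s=\mathbf0.\label{eq:roth}
\end{gather}
The first is necessary for partition regularity. Indeed, take a large prime
$\ell$ and colour each integer by its last nonzero digit in base $\ell$.
In a monochromatic solution, the entries of least $\ell$-adic valuation
determine a set $I$ satisfying~\eqref{eq:rado}. The integers congruent to
$1$ modulo $\ell$ show that~\eqref{eq:roth} is necessary for density
regularity. The problem is to determine how many variables make these
conditions sufficient.

For a single equation in squares, Browning and
Prendiville~\cite{browning-prendiville} showed that~\eqref{eq:roth} suffices
when $s\ge5$. They adapted Green's transference principle~\cite{green},
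which reduces the question to a linear one by means of a restriction
estimate. Chow, Lindqvist and Prendiville~\cite{clp} proved that, for $R=1$,
condition~\eqref{eq:rado} characterizes partition regularity when
\begin{equation}\label{eq:clp}
 s\ge(1+o(1))k\log k.
\end{equation}
They confine the variables to smooth numbers and use induction on the
number of colours. Chapman~\cite{chapman} established both criteria for
systems, under a hypothesis that in our setting takes the form
\begin{equation}\label{eq:chapman}
 s\ge(1+o(1))Rk^2.
\end{equation}
Lower bounds of the expected order for the number of monochromatic solutions
were obtained by Prendiville~\cite{prendiville} for squares, and by Chapman
and Chow~\cite{chapman-chow} for a single equation in the
range~\eqref{eq:chapman}. The term $k^2$ comes from mean values of Weyl
sums over all integers.

The range~\eqref{eq:clp} reflects what was then known about Waring's problem.
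Chow and Dietmann~\cite{chow-dietmann} have since proved that $G(k)\ll k$.
To state their mean value estimate, call an even integer $S\ge4k$
\emph{admissible} if there are $d>0$ and sets $\cA(P)\subseteq[P]$ such that,
for all large real $P$,
\begin{equation}\label{eq:admissible}
 |\cA(P)|\ge dP,\qquad
 \int_\T\Bigl|\sum_{x\in\cA(P)}e(\alpha x^k)\Bigr|^S\,d\alpha
 \ll P^{S-k+4/k^2}.
\end{equation}
Hua's lemma shows that admissible integers exist. Let $S_k$ be the least one.
The estimate in~\eqref{eq:admissible} persists when the order of the moment
is increased, so~\cite[Theorem~1.2]{chow-dietmann} gives
\begin{equation}\label{eq:linear}
 S_k\le C_0k
\end{equation}
with an absolute constant $C_0$. Our first theorem establishes Rado's
criterion, in its counting form, with a number of variables linear in $k$.

\begin{theorem}\label{thm:rado}
Let $s\ge R(S_k+26)+2$. Then~\eqref{eq:system} is partition regular if and
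only if~\eqref{eq:rado} holds. In that case, for every $r\in\N$ there is
$c>0$ such that, for all sufficiently large $N$, every $r$-colouring of
$[N]$ admits at least $cN^{s-Rk}$ proper monochromatic solutions.
\end{theorem}

\begin{remark}\label{rem:rado}
\textup{(i)} By~\eqref{eq:linear}, the theorem replaces both~\eqref{eq:clp}
and~\eqref{eq:chapman} by $s\ge CRk$. For example,
$x_1^k+\cdots+x_{s-1}^k=x_s^k$ is partition regular for $s\ge Ck$.
Davidson~\cite[Section~6]{davidson} obtains~\eqref{eq:admissible} with
$S+1<6.873k$ for $k\ge21$. With this input, $s\ge7k+27$ suffices for a single
equation of degree $k\ge21$.

\noindent\textup{(ii)} The order $N^{s-Rk}$ is that predicted by the circle
method for the total number of solutions. The linear dependence on $k$ is
expected to be optimal: a conjecture of Lander, Parkin and
Selfridge~\cite{lps} implies that the equation in~(i) has no proper solution
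when $s<k$. We do not prove such a lower bound.
\end{remark}

Here is the plan of the proof. We use no property of the sets $\cA(P)$
other than~\eqref{eq:admissible}. Since they have positive density, their
$k$th powers in a suitable residue class can be compared with all the
$k$th powers in that class. This comparison controls the large values of the
Weyl sums, and~\eqref{eq:admissible} controls the remaining values. The
result is a restriction estimate at the exponent
\begin{equation}\label{eq:p}
 p=S_k+26,
\end{equation}
with no loss and with a constant independent of the modulus.

Transference then attaches a Bohr set to each dense subset $A$ of $\cA(P)$.
There are many solutions in which the variables indexed by $I$ lie in $A$
and the others lie in a dilate of a second dense set, provided that the
$k$th powers of the second set lie in the Bohr set. We construct $r+1$
monochromatic sets in turn, each adapted in this way to all its
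predecessors. Two of them have the same colour.

The same counting argument yields Roth's criterion.

\begin{theorem}\label{thm:roth}
Let $s\ge R(S_k+26)+2$. Then~\eqref{eq:system} is density regular if and
only if~\eqref{eq:roth} holds.
\end{theorem}

\begin{remark}\label{rem:roth}
\textup{(i)} In particular, for $s\ge Ck$, every set of positive upper density
contains distinct integers with
$x_1^k+\cdots+x_{s-1}^k=(s-1)x_s^k$.

\noindent\textup{(ii)} Theorem~\ref{thm:roth} is an existence statement.
Our proof does not give $\gg N^{s-Rk}$ solutions in an arbitrary dense
subset of $[N]$.
\end{remark}

The additional difficulty in Theorem~\ref{thm:roth} is that a set of positive
density may miss $\cA(P)$ entirely. We show that, for arbitrarily large $P$,
it nevertheless contains a rational dilate of a dense subset of $\cA(P)$.
This suffices because~\eqref{eq:system} is homogeneous.

The restriction estimate occupies Section~\ref{sec:restriction}.
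Section~\ref{sec:proof} contains the counting argument and the proof of
Theorem~\ref{thm:rado}. The statement about dilates and
Theorem~\ref{thm:roth} are proved in Section~\ref{sec:dense}.
Appendix~\ref{app:majorant} supplies a standard circle method calculation,
with the uniformity that we need.

The letter $\ell$ denotes a prime, and an integer is $w$-smooth if it has no
prime factor exceeding $w$. The distance from $\beta$ to $\Z$ is $\|\beta\|$.
We fix sets $\cA(P)$ satisfying~\eqref{eq:admissible} with $S=S_k$.
Implied constants are allowed to depend on $k$, these sets and the vectors
$\bc_i$. When a length $X$ has been specified, we put
\[
 \widehat f(\alpha)=\frac1X\sum_{n\in\Z}f(n)e(\alpha n),\qquad
 \widetilde\kappa(\alpha)=\sum_{n\in\Z}\kappa(n)e(\alpha n)
\]
for a finitely supported function $f$ and a probability measure $\kappa$
on $\Z$.

\section{A restriction estimate in residue classes}\label{sec:restriction}
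We use the $W$-trick for powers, as
in~\cite{browning-prendiville,clp}. Let $w\ge k$ be an integer and put
$\Pi=\prod_{\ell\le w}\ell$. Let $W$ be a $w$-smooth multiple of $k\Pi$, and
let $b\in[W]$ be coprime to $W$. Define
\begin{equation}\label{eq:phi}
 \phi(z)=\frac{(Wz+b)^k-b^k}{kW},\qquad \phi'(z)=(Wz+b)^{k-1}.
\end{equation}
The polynomial $\phi$ has nonnegative integer coefficients. For $Z\in\N$,
put $X=\phi(Z)$ and define $\nu$ on $[X]$ by
\[
 \nu(n)=\begin{cases}
 \phi'(z),&n=\phi(z)\text{ with }z\in[Z],\\
 0,&\text{otherwise}.
 \end{cases}
\]
Set $\sigma=1/(3k^2)$. The following lemma is proved in
Appendix~\ref{app:majorant}.

\begin{lemma}\label{lem:majorant}
Suppose that $Z$ is sufficiently large in terms of $k$ and $W$.

\noindent\textup{(i)} We have $\widehat\nu(0)\le2$ and
$\|\widehat\nu-\widehat{1_{[X]}}\|_\infty\ll_k w^{-1/k}$.

\noindent\textup{(ii)} If $|\widehat\nu(\alpha)|\ge\lambda\ge Z^{-\sigma}$,
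then $q(1+X|\alpha-a/q|)\ll_k\lambda^{-k}$ for some $a\in\Z$ and $q\in\N$.
\end{lemma}

We combine this lemma with~\eqref{eq:admissible} by a simple form of
Bourgain's large values argument~\cite{bourgain-squares}.

\begin{proposition}\label{prop:restriction}
Let $\zeta\in\N$, let $P$ be sufficiently large in terms of $W$ and $\zeta$,
and take $Z=\lfloor(P/\zeta-b)/W\rfloor$. Suppose that $0\le f\le\nu$ and that
$f(\phi(z))=0$ whenever $z\in[Z]$ and $\zeta(Wz+b)\notin\cA(P)$. Then
\begin{equation}\label{eq:restriction}
 X\int_\T|\widehat f(\alpha)|^p\,d\alpha\ll_k1.
\end{equation}
\end{proposition}
\begin{proof}
We have $X\asymp_WZ^k$ and $\nu\ll_WZ^{k-1}$. Since $S_k$ is even,
orthogonality and~\eqref{eq:admissible} give
\[
 X\int_\T|\widehat f(\alpha)|^{S_k}\,d\alpha
 \ll_{W,\zeta}Z^{k-S_k}P^{S_k-k+4/k^2}\ll_{W,\zeta}Z^{12\sigma}.
\]
Put $\lambda_0=2Z^{-\sigma/2}$. The set where $|\widehat f|<\lambda_0$
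therefore contributes
$O_{W,\zeta}(\lambda_0^{26}Z^{12\sigma})=O_{W,\zeta}(Z^{-\sigma})$
to~\eqref{eq:restriction}. This is at most one for large $P$.

Now let $\lambda_0\le\lambda\le2$, and let $\alpha_1,\ldots,\alpha_J$ be a
maximal $1/X$-separated subset of $\{|\widehat f|\ge\lambda\}$. Choose
$\eta_j$ of modulus one with
$\eta_j\widehat f(\alpha_j)=|\widehat f(\alpha_j)|$. By Cauchy--Schwarz,
\[
 J^2\lambda^2
 \le\biggl(\frac1X\sum_n\nu(n)
   \Bigl|\sum_{j\le J}\eta_je(\alpha_jn)\Bigr|\biggr)^2
 \le2\sum_{i,j\le J}|\widehat\nu(\alpha_i-\alpha_j)|.
\]
The pairs with $|\widehat\nu(\alpha_i-\alpha_j)|<\lambda^2/4$ contribute at
most $J^2\lambda^2/2$ to the right-hand side. For every other pair,
Lemma~\ref{lem:majorant}(ii) places $\alpha_i-\alpha_j$ within $Q/(qX)$ of a
fraction with denominator $q\le Q$, where $Q\ll_k\lambda^{-2k}$. For fixed
$i$, the number of such $j$ is at most $\sum_{q\le Q}q(2Q/q+1)\ll Q^2$.
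Hence $J\ll_k\lambda^{-4k-2}$, and the set $\{|\widehat f|\ge\lambda\}$ has
measure $O_k(\lambda^{-4k-2}/X)$. As $|\widehat f|\le2$ and $p>4k+2$, a
dyadic summation over $\lambda$ completes the proof.
\end{proof}

For each $w\ge k$, choose $K$ so that the reciprocals of the $w$-smooth
integers exceeding $K$ have sum at most $1/w$. Put
\begin{equation}\label{eq:D}
 D=D(w)=k\Pi\cdot\operatorname{lcm}\{\zeta\le K:\zeta\text{ is $w$-smooth}\}.
\end{equation}
Thus $D$ is $w$-smooth, and $D\to\infty$ as $w\to\infty$.

\begin{corollary}\label{cor:model}
For $w\ge k$ and $v\in\N$, there is $P_0(w,v)\ge wD^v$ with the following
property. Let $P\ge P_0(w,v)$ and $\delta\ge4/w$, and let
$A\subseteq\cA(P)$ satisfy $|A|\ge\delta P$. Then there are integers $X,n_0$
and functions $0\le f\le\nu$ on $[X]$ such that
\begin{gather}
 \tfrac12(P/D^v)^k\le X\le(P/D^v)^k,\qquad f\le P^{k-1},
 \label{eq:model-size}\\
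 \widehat f(0)\ge(\delta/2)^k,\qquad
 \|\widehat\nu-\widehat{1_{[X]}}\|_\infty\ll_k w^{-1/k},\qquad
 X\int_\T|\widehat f|^p\ll_k1,\label{eq:model-fourier}
\end{gather}
and $f(n)>0$ only if $D^{vk}n+n_0=x^k$ for some $x\in A$.
\end{corollary}
\begin{proof}
For each $w$-smooth $\zeta\le K$, put $W_\zeta=D^{vk}/(k\zeta^k)$. This is a
$w$-smooth multiple of $k\Pi$. The progressions
\[
 \{\zeta(W_\zeta z+b):z\ge1\}\cap[P]
 \qquad\bigl(b\in[W_\zeta],\ (b,W_\zeta)=1\bigr)
\]
are disjoint. They omit the integers whose largest $w$-smooth divisor exceeds
$K$, of which there are at most $P/w$, and at most $\sum_\zeta W_\zeta$
others. For large $P$, they therefore contain at least $\delta P/2$ elements
of $A$. So $A$ has relative density at least $\delta/2$ in one of them.

Use the corresponding $\zeta$, $W=W_\zeta$ and $b$ in
Proposition~\ref{prop:restriction}. Let $f$ be the restriction of $\nu$ to
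the points $\phi(z)$ with $\zeta(Wz+b)\in A$. The bounds~\eqref{eq:model-size}
and the assertion about the support follow from
\[
 \bigl(\zeta(Wz+b)\bigr)^k=D^{vk}\phi(z)+(\zeta b)^k.
\]
Since $\phi'$ is increasing and $\phi$ has nonnegative coefficients,
\[
 \widehat f(0)\ge\frac1X\sum_{z=1}^{\lceil\delta Z/2\rceil}\phi'(z)
 \ge\frac{\phi(\delta Z/2)}{\phi(Z)}\ge(\delta/2)^k.
\]
The other two bounds in~\eqref{eq:model-fourier} are
Lemma~\ref{lem:majorant}(i) and~\eqref{eq:restriction}.
\end{proof}

\begin{corollary}\label{cor:sharp}
There are $d_0>0$ and sets $\cB(P)\subseteq\cA(P)$ such that, for all large
$P$ and every $B\subseteq\cB(P)$,
\begin{equation}\label{eq:sharp}
 |\cB(P)|\ge d_0P,\qquad
 \int_\T\Bigl|\sum_{x\in B}e(\alpha x^k)\Bigr|^p\,d\alpha\ll P^{p-k}.
\end{equation}
\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:model} to $A=\cA(P)$, with $v=1$ and a fixed
$w\ge\max\{k,4/d\}$. The function $f$ is supported on at most $P$ points, is
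bounded by $P^{k-1}$, and has sum $\gg P^k$. Thus $f(n)\gg P^{k-1}$ for
$\gg P$ values of $n$. Let $\cB(P)$ consist of the corresponding $x$.
Since $p$ is even, orthogonality bounds the integral in~\eqref{eq:sharp} by
\[
 O\Bigl(P^{-(k-1)p}X^p\int_\T|\widehat f|^p\Bigr)=O(P^{p-k}).\qedhere
\]
\end{proof}

We keep these sets $\cB(P)$ for the rest of the paper. To apply the moment
bounds to systems, take a set $I$ of $Rp$ indices and divide it into $p$
blocks of size $R$. For each block, the map
$\ba\mapsto(\bc_i\cdot\ba)_i$ preserves Haar measure on $\T^R$. H\"older's
inequality therefore gives
\begin{equation}\label{eq:holder}
 \int_{\T^R}\prod_{i\in I}|H_i(\bc_i\cdot\ba)|\,d\ba
 \le\prod_{i\in I}\|H_i\|_{L^p(\T)}
\end{equation}
for all $H_i\in L^p(\T)$.

\begin{lemma}\label{lem:improper}
Let $s\ge Rp+2$. For $i\in[s]$, let $u_i\in\N$ and $B_i\subseteq\cB(P_i)$,
where $P_i\le N$ is large. Then~\eqref{eq:system} has $O(N^{s-Rk-1})$
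solutions with $x_i\in u_iB_i$ that are not proper, uniformly in the $u_i$.
\end{lemma}
\begin{proof}
Select two variables that coincide, and leave $Rp$ of the others free.
There are at most $N^{s-Rp-1}$ choices for the variables that are not free.
By orthogonality,~\eqref{eq:sharp} and~\eqref{eq:holder}, each choice extends
to $O(N^{R(p-k)})$ solutions.
\end{proof}

\section{Proof of Theorem~\ref{thm:rado}}\label{sec:proof}
Assume that $s\ge Rp+2$ and that~\eqref{eq:rado} holds. After relabelling,
\begin{equation}\label{eq:block}
 \bc_1+\cdots+\bc_m=\mathbf0.
\end{equation}
Linear independence forces $m\ge R+1$. We allow $m=s$, in which case all
conditions on the remaining variables are void.

In this section $w$ tends to infinity through a sequence of integers.
Sets, functions and lengths depend on $w$, and a quantity is \emph{fixed} if
it does not. Implied constants are independent of $w$, and $o(1)$ refers to
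$w\to\infty$. After we pass to a subsequence, objects introduced later need
only be defined along a further subsequence.

\subsection{The linear model}
Fix $\delta>0$. Suppose that $X\to\infty$, and that $0\le f\le\nu$ are
functions on $[X]$ satisfying
\begin{equation}\label{eq:hypothesis}
 \widehat f(0)\ge\delta,\qquad
 \|\widehat\nu-\widehat{1_{[X]}}\|_\infty=o(1),\qquad
 X\int_\T|\widehat f|^p\ll1.
\end{equation}
In particular, $|\widehat f|\le1+o(1)\le2$ for large $w$. For $t,M\in\N$ and a
finite set $\Theta\subset\R$, put
\begin{align*}
 \Sigma_t&=\{\alpha\in\T:|\widehat f(\alpha)|\ge1/t\},\\
 B(\Theta,M)&=\{h\in\Z:|h|\le X/M,\ \|\theta h\|\le1/M
 \text{ for all }\theta\in\Theta\}.
\end{align*}
Let $\Theta_t\subset[0,1)$ represent a maximal $1/X$-separated subset of
$\Sigma_t$. The derivative of $\widehat f$ is bounded by $4\pi X$, so
$|\widehat f|\ge1/(2t)$ within distance $1/(8\pi tX)$ of $\Theta_t$.
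The moment bound in~\eqref{eq:hypothesis} thus gives $|\Theta_t|\ll_t1$.
By maximality,
\begin{equation}\label{eq:bohr}
 \|\alpha h\|\le2/M\qquad(\alpha\in\Sigma_t,\ h\in B(\Theta_t,M)).
\end{equation}

Following Green~\cite{green}, we obtain bounded approximations to $f$ by
averaging over these Bohr sets.

\begin{lemma}\label{lem:bounded}
For each fixed $t\ge2$, there is a function $g_t$ supported on $[-X,2X]$
such that
\begin{gather}
 0\le g_t\le1+o(1),\qquad \widehat g_t(0)=\widehat f(0),\qquad
 X\int_\T|\widehat g_t|\ll_t1,\label{eq:g-size}\\
 |\widehat g_t|\le|\widehat f|,\qquad
 |\widehat f-\widehat g_t|\le2/t.\label{eq:g-approx}
\end{gather}
Moreover,
\begin{equation}\label{eq:energy}
 X\int_{\Sigma_t}|\widehat f|^2\le4+o(1).
\end{equation}
\end{lemma}
\begin{proof}
Fix $M\ge\max\{26t,|\Theta_t|\}$ and put $B=B(\Theta_t,M)$. The pigeonhole
principle gives $|B|\ge M^{-M-1}X$. Let $\mu$ be the distribution of the
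difference of two independent uniform elements of $B$, and put $g_t=f*\mu$.
Then $\widehat g_t=\widehat f\,\widetilde\mu$, where
\[
 0\le\widetilde\mu\le1,\qquad X\int_\T\widetilde\mu=\frac X{|B|}\ll_t1.
\]
By~\eqref{eq:bohr}, we have $1-\widetilde\mu\le8\pi/M\le1/t$ on $\Sigma_t$.
This gives~\eqref{eq:g-approx}. Fourier inversion yields
\[
 g_t\le\nu*\mu\le1_{[X]}*\mu
 +\|\widehat\nu-\widehat{1_{[X]}}\|_\infty\,X\int_\T\widetilde\mu
 \le1+o(1),
\]
and~\eqref{eq:g-size} follows. Finally, $|\widehat f|\le2|\widehat g_t|$ on
$\Sigma_t$, so Parseval's identity gives
\[
 X\int_{\Sigma_t}|\widehat f|^2\le\frac4X\sum_ng_t(n)^2
 \le(4+o(1))\widehat f(0)\le4+o(1).\qedhere
\]
\end{proof}

The combinatorial input is the following counting form of Szemer\'edi's
theorem.

\begin{theorem}[Frankl, Graham and R\"odl {\cite[Theorem~2]{fgr}}]
\label{thm:fgr}
Consider a homogeneous linear system of rank $R$ in $m$ variables, with
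integer coefficients. Suppose that it is solved by $(1,\ldots,1)$ and by some
integer vector with distinct entries. For every $\delta>0$ there is $c>0$
such that, for large $X$, each subset of $[X]$ with at least $\delta X$
elements contains at least $cX^{m-R}$ solutions.
\end{theorem}

We apply it to $\bc_1n_1+\cdots+\bc_mn_m=\mathbf0$. A nonzero vector in the
row space of this system has at most $R-1$ zero entries. If $m\ge R+2$, the
system therefore implies no equation $n_i=n_j$, and the theorem applies.
If $m=R+1$, its conclusion follows from the constant solutions.

For large $w$, the set $\{g_t\ge\delta/8\}$ has at least $\delta X/4$ elements
and lies in $[-X,2X]$. By translation invariance, we obtain
\begin{equation}\label{eq:varnavides}
 X^{R-m}\sum_{\bc_1n_1+\cdots+\bc_mn_m=\mathbf0}\ \prod_{i=1}^mg_t(n_i)\ge c_0
\end{equation}
for each fixed $t\ge2$ and all large $w$. Here $c_0>0$ depends only on
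$\delta$ and the $\bc_i$.

For a function $g$ and a probability measure $\kappa$, define
\begin{equation}\label{eq:Lambda}
 \begin{aligned}
 \Lambda(g,\kappa)
 &=X^{R-m}\sum_{\bc_1n_1+\cdots+\bc_sn_s=\mathbf0}\
   \prod_{i\le m}g(n_i)\prod_{i>m}\kappa(n_i)\\
 &=X^R\int_{\T^R}\prod_{i\le m}\widehat g(\bc_i\cdot\ba)
   \prod_{i>m}\widetilde\kappa(\bc_i\cdot\ba)\,d\ba.
 \end{aligned}
\end{equation}
In the next proposition the Bohr set is chosen before the implied constant
in~\eqref{eq:kappa}. This order is what permits the iteration over colours.

\begin{proposition}\label{prop:linear}
Assume~\eqref{eq:hypothesis}. After passing to a subsequence, there are a
fixed $M\ge2$ and sets $\Theta$ with $|\Theta|\le M$ having the following
property. If $\kappa$ is a probability measure on $B(\Theta,M)$ and
\begin{equation}\label{eq:kappa}
 X\int_\T|\widetilde\kappa|^p\ll1,
\end{equation}
then $\Lambda(f,\kappa)\ge c_0/2$ for all large $w$.
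\end{proposition}
\begin{proof}
Pass to a subsequence on which $I_t=\lim X\int_{\Sigma_t}|\widehat f|^2$
exists for every $t\ge2$. These limits are nondecreasing in $t$ and, by
\eqref{eq:energy}, at most $4$. Let $\eta>0$ be a small fixed number, and
choose $t_0$ with $I_t\le I_{t_0}+\eta$ for all $t$. For fixed $t\ge2$ and
$t'\ge t_0$, Lemma~\ref{lem:bounded} gives
\[
 X\int_{\T\setminus\Sigma_{t_0}}|\widehat g_t|^2
 \le X\int_{\Sigma_{t'}\setminus\Sigma_{t_0}}|\widehat f|^2
   +\frac X{t'}\int_\T|\widehat g_t|
 \le\eta+o(1)+O_t(1/t').
\]
Since $t'$ is arbitrary, it follows that, for every fixed $t\ge2$,
\begin{equation}\label{eq:tail}
 X\int_{\T\setminus\Sigma_{t_0}}|\widehat g_t|^2\le\eta+o(1).
\end{equation}

Put $\Delta=|\det(\bc_1,\ldots,\bc_R)|$ and
\[
 \Theta=\{1/\Delta\}\cup\{\theta/\Delta:\theta\in\Theta_{t_0}\}.
\]
Fix $M>\max\{\Delta,|\Theta|,1/\eta\}$. Every $n\in B(\Theta,M)$ is then a
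multiple of $\Delta$, and $n/\Delta\in B(\Theta_{t_0},M)$.
Let $n_{m+1},\ldots,n_s\in B(\Theta,M)$. By Cramer's rule,
\[
 -\sum_{i>m}\bc_in_i=\sum_{i\le m}\bc_ih_i,
\]
where $h_i=0$ for $i>R$, and each other $h_i$ is a combination of
$n_{m+1}/\Delta,\ldots,n_s/\Delta$ with bounded integer coefficients.
Thus $h_i\ll X$, and~\eqref{eq:bohr} gives $\|\alpha h_i\|\ll\eta$ on
$\Sigma_{t_0}$. By~\eqref{eq:energy} and~\eqref{eq:tail},
\[
 \frac1X\sum_n|g_t(n+h_i)-g_t(n)|^2
 =X\int_\T|\widehat g_t(\alpha)|^2|e(\alpha h_i)-1|^2\,d\alpha\ll\eta
\]
for large $w$, uniformly in $n_{m+1},\ldots,n_s$. Cauchy--Schwarz now gives
\begin{equation}\label{eq:shift}
 \sum_n|g_t(n+h_i)-g_t(n)|\ll\sqrt\eta\,X,
\end{equation}
with an implied constant depending only on the $\bc_i$.

For these $n_{m+1},\ldots,n_s$, the sum over the first $m$ variables in
$\Lambda(g_t,\kappa)$ equals
\[
 X^{R-m}\sum_{\bc_1n_1+\cdots+\bc_mn_m=\mathbf0}\ \prod_{i=1}^mg_t(n_i+h_i).
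\]
Any $m-1$ of $\bc_1,\ldots,\bc_m$ have rank $R$. Hence, when one variable is
prescribed, there are $O(X^{m-R-1})$ solutions of size $O(X)$. We remove the
shifts one at a time by~\eqref{eq:shift}, apply~\eqref{eq:varnavides}, and
average with respect to $\kappa$. This gives
\[
 \Lambda(g_t,\kappa)\ge c_0-O(\sqrt\eta)\ge3c_0/4
\]
for every fixed $t\ge2$ and all large $w$, provided that $\eta$ was chosen
small enough in terms of $c_0$ and the $\bc_i$.

It remains to replace $g_t$ by $f$. Telescope the difference of the
corresponding integrals in~\eqref{eq:Lambda}. By~\eqref{eq:g-approx}, each
term has one factor bounded by $2/t$. The other $s-1\ge Rp$ factors are
bounded by $2$ and have $L^p$ norm $O(X^{-1/p})$. Thus~\eqref{eq:holder} gives
\[
 \Lambda(f,\kappa)-\Lambda(g_t,\kappa)\ll1/t.
\]
The implied constant depends on those in~\eqref{eq:hypothesis}
and~\eqref{eq:kappa}, but not on $t$. A sufficiently large fixed $t$ gives
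the result.
\end{proof}

\subsection{Counting solutions in $k$th powers}
We now return to~\eqref{eq:system}. Recall that $D=D(w)$ is given
by~\eqref{eq:D}.

\begin{corollary}\label{cor:count}
Fix $v\in\N$. Let $P\ge P_0(w,v)$ and $A\subseteq\cB(P)$, with $|A|\gg P$.
After passing to a subsequence, there are a fixed $M\ge2$ and sets $\Theta$
with $|\Theta|\le M$ having the following property. Fix $u\in\N$ and
$L\ge uM$, and put $P'=P/(LD^v)$. Suppose that $A'\subseteq\cB(P')$ satisfies
\[
 |A'|\gg P',\qquad
 \|\theta(ux)^k\|\le1/M\quad(x\in A',\ \theta\in\Theta).
\]
Then, for large $w$, the system~\eqref{eq:system} has at least
\[
 D^{-vkm}P^{m-Rk}|A'|^{s-m}
\]
solutions with $x_1,\ldots,x_m\in A$ and $x_{m+1},\ldots,x_s\in uD^vA'$.
\end{corollary}
\begin{proof}
Corollary~\ref{cor:model} supplies $X,n_0,f,\nu$
satisfying~\eqref{eq:hypothesis} for some fixed $\delta>0$. Take $M$ and
$\Theta$ from Proposition~\ref{prop:linear}. Let $\kappa$ be the uniform
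measure on $\{(ux)^k:x\in A'\}$. By~\eqref{eq:model-size}, we have
$(ux)^k\le2X/M^k\le X/M$, so $\kappa$ is supported on $B(\Theta,M)$.
As $X\ll(P')^k$, the bound~\eqref{eq:kappa} follows from~\eqref{eq:sharp}.
Hence $\Lambda(f,\kappa)\ge c_0/2$.

Each tuple contributing to $\Lambda(f,\kappa)$ determines integers $x_i$ by
\[
 x_i^k=D^{vk}n_i+n_0\quad(i\le m),\qquad x_i^k=D^{vk}n_i\quad(i>m).
\]
These lie in the required sets, and they solve~\eqref{eq:system}
by~\eqref{eq:block}. Using~\eqref{eq:model-size}, we find at least
\[
 \frac{c_0}2X^{m-R}P^{-(k-1)m}|A'|^{s-m}
 \gg D^{-vk(m-R)}P^{m-Rk}|A'|^{s-m}
\]
solutions. Since $D\to\infty$, the corollary follows.
\end{proof}

We also need uniform recurrence for $k$th powers. Given $n\in\N$ and
$\eta>0$, there is $J=J(n,\eta)$ such that
\begin{equation}\label{eq:recurrence}
 \min_{j\in[J]}\ \max_{i\le n}\|\beta_ij^k\|\le\eta
 \qquad\text{for all }\beta_1,\ldots,\beta_n\in\R.
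\end{equation}
For $n=1$ this is a classical theorem of Vinogradov; see~\cite{baker}.
The general case follows by induction. First choose a bounded $j_1$ with
$\|\beta_nj_1^k\|\le\eta J(n-1,\eta)^{-k}$. Then apply the inductive hypothesis
to $\beta_1j_1^k,\ldots,\beta_{n-1}j_1^k$ and multiply the two integers.

\subsection{Completion of the proof}
Necessity was shown in the introduction, so it suffices to prove the
counting assertion. Suppose that it fails for some $r$. For each $w\ge k$ we
can then choose
\[
 N\ge D^{3rks}\max_{v\le r}P_0(w,v)
\]
and an $r$-colouring of $[N]$ with fewer than $\frac12D^{-2rks}N^{s-Rk}$
proper monochromatic solutions.

Passing to subsequences, we construct for $0\le l\le r$ fixed positive
integers $u_l,L_l$ and sets $A_l\subseteq\cB(P_l)$, where $P_l=N/(L_lD^l)$.
For large $w$, they will have the following properties.
\begin{enumerate}
\item[(a)] We have $|A_l|\gg P_l$, and $u_lD^lA_l$ is a monochromatic subset
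of $[N]$.
\item[(b)] For $i<l$, we have $u_i\mid u_l$ and $L_i\le L_l$, and
\eqref{eq:system} has at least $D^{-2rks}N^{s-Rk}$ solutions with
\[
 x_1,\ldots,x_m\in u_iD^iA_i,\qquad x_{m+1},\ldots,x_s\in u_lD^lA_l.
\]
\end{enumerate}
Since $L_l$ is fixed and $D\to\infty$, property~(a) implies
\begin{equation}\label{eq:sizes}
 N\ge P_l\ge|A_l|\ge N/D^{r+1}\ge\max_{v\le r}P_0(w,v)
\end{equation}
for large $w$.

Take $u_0=L_0=1$, and let $A_0$ be a largest colour class in $\cB(N)$.
Suppose that $1\le l\le r$ and that $A_0,\ldots,A_{l-1}$ have been constructed.
For each $i<l$, apply Corollary~\ref{cor:count} to $A_i$ with $v=l-i$,
obtaining $M_i$ and $\Theta^{(i)}$. Put
\[
 M=\max_{i<l}M_i,\qquad J=J(lM,1/M),\qquad L_l=MJu_{l-1}L_{l-1}.
\]
By~\eqref{eq:recurrence}, for every $x\in\cB(P_l)$ there is $j(x)\in[J]$ with
\[
 \Bigl\|\theta\Bigl(\frac{u_{l-1}}{u_i}\,j(x)\,x\Bigr)^k\Bigr\|\le\frac1M
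 \qquad(i<l,\ \theta\in\Theta^{(i)}).
\]
The integer $u_{l-1}j(x)D^lx$ is at most $N$, so it has a colour. There is a
set $A_l\subseteq\cB(P_l)$ of size at least $d_0P_l/(rJ)$ on which both this
colour and $j(x)$ are constant. Pass to a subsequence on which the value $j$
of $j(x)$ is fixed, and put $u_l=u_{l-1}j$. This proves~(a).

For $i<l$, the hypotheses of Corollary~\ref{cor:count} hold with $A'=A_l$,
$u=u_l/u_i$ and $L=L_l/L_i\ge uM_i$. Multiply the resulting solutions by
$u_iD^i$. By~\eqref{eq:sizes}, their number is at least
\[
 D^{-rkm}P_i^{m-Rk}|A_l|^{s-m}
 \ge D^{-rks-(r+1)s}N^{s-Rk}\ge D^{-2rks}N^{s-Rk}.
\]
This proves~(b) and completes the construction.

Two of the $r+1$ sets $u_lD^lA_l$ have the same colour. For this pair, the
solutions in~(b) are monochromatic. By Lemma~\ref{lem:improper}, only
$O(N^{s-Rk-1})$ of them are not proper. Since $N\ge D^{3rks}$, at least
$\frac12D^{-2rks}N^{s-Rk}$ are proper when $w$ is large. This contradicts the
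choice of the colouring, and Theorem~\ref{thm:rado} follows.

\section{Extensions to dense sets}\label{sec:dense}
The next lemma allows us to move an arbitrary dense set into $\cB(P)$.
It uses only the bound $|\cB(P)|\ge d_0P$. We regard the exponents of the
small primes in an integer as independent random variables, a viewpoint
familiar from the work of Davenport and Erd\H os~\cite{davenport-erdos}.

\begin{lemma}\label{lem:dilate}
Let $A\subseteq\N$ have positive upper density. There is $\delta_1>0$ such
that, for arbitrarily large $P$, some positive rational number $\rho$
satisfies
\[
 |\{x\in\cB(P):\rho x\in A\}|\ge\delta_1P.
\]
\end{lemma}
\begin{proof}
For an integer $y\ge2$, let $n_{(y)}$ be the largest $y$-smooth divisor of
$n$, and put $V_y=\prod_{\ell\le y}(1-1/\ell)$. If $x$ is $y$-smooth, the set
$\{n:n_{(y)}=x\}$ has density
\[
 \pi_y(x)=V_y/x.
\]
Thus $\pi_y$ is a probability measure on the $y$-smooth integers, under which
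the exponents of different primes are independent.

Let $\delta$ be the upper density of $A$. By a diagonal argument, we can let
$N\to\infty$ along a sequence for which $|A\cap[N]|/N\to\delta$ and all the
limits
\[
 h_y(x)=\lim_{N\to\infty}
 \frac{|\{n\in A\cap[N]:n_{(y)}=x\}|}{N\pi_y(x)}
\]
exist. Then $0\le h_y\le1$. The numerator is at most $N/x$, and $1/x$ is
summable over the $y$-smooth integers, so we may sum over $x$ before taking
the limit. It follows that $h_y$ has mean $\delta$. Moreover, for $y_0\le y$,
the conditional mean of $h_y(x)$ given $x_{(y_0)}=\zeta$ is $h_{y_0}(\zeta)$.
Hence the second moment of $h_y$ is nondecreasing in $y$ and at most one.

Let $\eta>0$, to be chosen in terms of $d_0$. We can fix $y_0$ such that
\[
 \sum_x\pi_y(x)\bigl(h_y(x)-h_{y_0}(x_{(y_0)})\bigr)^2\le\eta\delta^3/32
 \qquad(y\ge y_0).
\]
The event $h_{y_0}\ge\delta/2$ has probability at least $\delta/2$. For each
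$y\ge y_0$, there is therefore a $y_0$-smooth $\zeta$ with
$h_{y_0}(\zeta)\ge\delta/2$ for which the conditional variance of $h_y$ is at
most $\eta\delta^2/16$. Since $x/x_{(y_0)}$ is independent of $x_{(y_0)}$,
Chebyshev's inequality gives
\begin{equation}\label{eq:bad-one}
 \pi_y\{x:h_y(\zeta x/x_{(y_0)})<\delta/4\}\le\eta.
\end{equation}
We also fix $K_0$, depending only on $y_0$ and $\eta$, such that
\begin{equation}\label{eq:bad-two}
 \pi_y\{x:x_{(y_0)}>K_0\}\le\eta\qquad(y\ge y_0).
\end{equation}

Put $T=\lceil2/d_0\rceil$ and $y=T^{2J}$, where $J$ is a large integer.
Consider the sets
\[
 \cB(P)\cap(P/T,P]\qquad(P=T^j,\ J<j\le2J).
\]
They are disjoint and consist of $y$-smooth integers. Each has at least
$d_0P/2$ elements, and hence $\pi_y$-measure at least $d_0V_y/2$.
By Mertens's theorem, $V_y\asymp_T1/J$. The union thus has measure at least
some $c_1>0$ depending only on $d_0$. We take $\eta=c_1/4$.

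After removing the sets in~\eqref{eq:bad-one} and~\eqref{eq:bad-two}, a set
of measure at least $c_1/2$ remains. Consequently, there are $P=T^j$ and
$\zeta'\le K_0$ for which
\[
 G=\{x\in\cB(P)\cap(P/T,P]:x_{(y_0)}=\zeta',\
 h_y(\zeta x/\zeta')\ge\delta/4\}
\]
has measure at least $c_1/(2JK_0)$. Each element has measure at most
$TV_y/P$. Therefore $|G|\ge c_2P$, where $c_2>0$ is independent of $J$.

Write $x^*=\zeta x/\zeta'$ and $P^*=\zeta P/\zeta'$, so that
$P^*/T<x^*\le P^*$ for $x\in G$. Let $N$ be large in our sequence, and let
$\mathcal U$ be the set of integers $u\le TN/P^*$ with no prime factor at
most $y$. Then $|\mathcal U|\le2TV_yN/P^*$. For each $x\in G$, the definition
of $h_y(x^*)$ gives
\[
 |\{u\in\mathcal U:ux^*\in A\}|
 \ge\frac\delta5\cdot\frac{V_yN}{x^*}\ge\frac\delta{10T}|\mathcal U|.
\]
Some $u\in\mathcal U$ therefore satisfies $ux^*\in A$ for at least
$\delta|G|/(10T)$ elements $x\in G$. Take $\rho=u\zeta/\zeta'$ and
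$\delta_1=\delta c_2/(10T)$. Since $P>T^J$ and $J$ is arbitrary, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roth}]
Only sufficiency remains. Assume~\eqref{eq:roth}, and let $A$ have positive
upper density. For each $w\ge k$, Lemma~\ref{lem:dilate} provides
$P\ge D^{2ks}P_0(w,1)$ and a positive rational $\rho$ such that
\[
 A_w=\{x\in\cB(P):\rho x\in A\}
\]
has at least $\delta_1P$ elements. Apply Corollary~\ref{cor:count} with $m=s$
and $v=1$. For arbitrarily large $w$, the set $A_w$ contains at least
$D^{-ks}P^{s-Rk}$ solutions of~\eqref{eq:system}. By
Lemma~\ref{lem:improper}, only $O(P^{s-Rk-1})$ of these are not proper.
Since $P\ge D^{2ks}$, a proper solution exists for some $w$. Multiplying it
by $\rho$ gives a proper solution in $A$.
\end{proof}

\begin{remark}
The bound~\eqref{eq:linear} was not used in either proof. Any smaller
admissible exponent gives the corresponding improvement of both theorems,
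whatever the arithmetic structure of the sets in~\eqref{eq:admissible}.
\end{remark}

\appendix
\section{The Fourier transform of the majorant}\label{app:majorant}
We prove Lemma~\ref{lem:majorant} from two known estimates.

\begin{lemma}[{\cite[Theorem~5]{bourgain-vmvt}}]\label{lem:weyl}
Let $F$ be a real polynomial of degree $k$ with leading coefficient $\gamma$.
Suppose that $(a,q)=1$ and $|\gamma-a/q|\le q^{-2}$. Then, for $U\ge1$ and
$\varepsilon>0$,
\[
 \sum_{z\in[U]}e(F(z))\ll_{k,\varepsilon}
 U^{1+\varepsilon}\bigl(q^{-1}+U^{-1}+qU^{-k}\bigr)^{1/(k(k-1))}.
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem~4.2]{vaughan}}]\label{lem:gauss}
If $(a,q)=1$, then $\sum_{x\bmod q}e(ax^k/q)\ll_kq^{1-1/k}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:majorant}]
In this proof, $o(\cdot)$ refers to $Z\to\infty$ with $k$ and $W$ fixed.
Let $\mathfrak M$ be the set of $\alpha=a/q+\beta$ with
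\[
 (a,q)=1,\qquad 1\le q\le Z^{1/3},\qquad |\beta|\le Z^{1/3-k}.
\]

Suppose first that $\alpha\notin\mathfrak M$. The leading coefficient of
$\phi$ is the integer $L=W^{k-1}/k$. Dirichlet's theorem gives coprime $a,q$
with $q\le Z^{k-1/3}$ and $|L\alpha-a/q|\le q^{-1}Z^{1/3-k}$. We must have
$Lq>Z^{1/3}$, since otherwise $\alpha\in\mathfrak M$. The bound in
Lemma~\ref{lem:weyl} increases with $U$, and $\phi'(z)/X$ is increasing and
$O_W(1/Z)$ on $[0,Z]$. Partial summation therefore gives
\begin{equation}\label{eq:minor}
 \widehat\nu(\alpha)\ll_{W,\varepsilon}Z^{\varepsilon-1/(3k(k-1))}
 =o(Z^{-\sigma})
\end{equation}
for a sufficiently small $\varepsilon$.

Now let $\alpha=a/q+\beta\in\mathfrak M$, and put
$\mathfrak g(q,a)=q^{-1}\sum_{z\bmod q}e(a\phi(z)/q)$. By periodicity,
\[
 \sum_{z\in[U]}e(a\phi(z)/q)=\mathfrak g(q,a)U+O(q).
\]
The function $\phi'(z)e(\beta\phi(z))/X$ has supremum and total variation
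$O_W(Z^{-2/3})$ on $[0,Z]$. Partial summation and the substitution
$u=\phi(z)/X$ yield
\begin{equation}\label{eq:major}
 \widehat\nu(\alpha)=\mathfrak g(q,a)\int_0^1e(\beta Xu)\,du+O_W(Z^{-1/3}).
\end{equation}

The coefficients of $z^2,\ldots,z^k$ in $\phi$ are multiples of $\Pi$.
Thus $\phi(z)-\phi(z')$ is the product of $z-z'$ and an integer congruent to
$b^{k-1}$ modulo $\Pi$. It follows that $\phi$ permutes the residues modulo
every $w$-smooth integer. By the Chinese remainder theorem,
$\mathfrak g(q,a)=0$ if $q$ has a prime factor at most $w$. Otherwise
$(q,kW)=1$, and the substitution $x=Wz+b$ together with
Lemma~\ref{lem:gauss} gives $\mathfrak g(q,a)\ll_kq^{-1/k}$. In either case,
the main term of~\eqref{eq:major} is
\[
 O_k\bigl((q(1+X|\beta|))^{-1/k}\bigr).
\]
The error in~\eqref{eq:major} is $o(Z^{-\sigma})$, so this bound
and~\eqref{eq:minor} prove~(ii).

For~(i), if $\|\alpha\|\le Z^{1/3-k}$, then~\eqref{eq:major} applies with
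$q=1$ and gives $\widehat\nu(\alpha)=\widehat{1_{[X]}}(\alpha)+o(1)$.
In particular, $\widehat\nu(0)=1+o(1)$. For all other $\alpha$, we have
$\widehat{1_{[X]}}(\alpha)\ll(X\|\alpha\|)^{-1}=o(1)$. Moreover,
either~\eqref{eq:minor} applies or~\eqref{eq:major} applies with $q>1$.
In the latter case $\mathfrak g(q,a)$ vanishes unless $q>w$. Hence
$\widehat\nu(\alpha)\ll_kw^{-1/k}+o(1)$, which proves~(i).
\end{proof}

\end{document}
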